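\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}

\newcommand{\class}[1]{\mathsf{#1}}
\newcommand{\VVV}{\mathbb{V}}
\newcommand{\Cm}{\operatorname{Cm}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\TM}{\mathcal{M}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{problem}{Problem}

\begin{document}

\title[Positive modal algebras and undecidability of admissibility]{Positive modal algebras and the undecidability of admissibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Admissibility of inference rules is decidable in the modal logics K4, S4 and GL. We prove that it becomes undecidable, and in fact $\Pi^0_1$-complete, in their negation-free fragments. Consequently, the admissible quasi-equations of positive K4-algebras have no recursively enumerable base, which settles a problem of Moraschini in the negative. The same is true of positive S4-algebras, and undecidability extends to every variety of positive modal algebras that contains the positive GL-algebras. By contrast, admissibility in positive Grzegorczyk algebras is shown to be decidable.
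\end{abstract}

\maketitle

\section{Introduction}

Positive modal logic is the part of the modal logic $\mathbf K$ that can be written with $\land,\lor,\Box,\Diamond,0$ and $1$. It was axiomatized by Dunn \cite{Du95}, and Celani and Jansana equipped it with a Gentzen system and a Priestley duality \cite{CeJa97,CeJa99}. Its algebraic models form the variety $\class{PMA}$ of \emph{positive modal algebras}, and the negation-free subreducts of K4- and S4-algebras form subvarieties $\class{PK4}$ and $\class{PS4}$. This paper is about the quasi-equations that are admissible in these varieties or, equivalently, about the admissible rules of the corresponding Gentzen systems (see \cite[Appendix]{Mo19}).

Let $\class K$ be a variety. A substitution $\sigma$ \emph{unifies} an equation $\varphi\approx\psi$ in $\class K$ if $\class K\vDash\sigma\varphi\approx\sigma\psi$. A quasi-equation
\[
\varphi_1\approx\psi_1\;\&\;\dots\;\&\;\varphi_n\approx\psi_n\ \Longrightarrow\ \varphi\approx\psi
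\]
is \emph{admissible} in $\class K$ if every substitution that unifies all its premises unifies its conclusion. A set $B$ of quasi-equations is a \emph{base} for the admissible quasi-equations of $\class K$ if these are precisely the quasi-equations valid in the members of $\class K$ that satisfy $B$. When negation is available, the standard transitive systems are well understood \cite{Ry97,Gh00,Je05,Je07}:

\begin{Theorem}[Rybakov, Je\v r\'abek]\label{Thm:Classical}
In the varieties of K4-, S4-, GL- and Grz-algebras, admissibility is decidable and coNEXP-complete, and the admissible quasi-equations have an explicit recursive base.
\end{Theorem}

This result does not pass to positive subreducts, because they allow fewer substitutions. For example, the quasi-equation
\[
x\land y\approx 0\;\&\;x\lor y\approx 1\ \Longrightarrow\ \Box x\approx x
\]
is admissible in $\class{PS4}$ but not in S4-algebras. The study of admissibility in the positive signature was begun by Moraschini \cite{Mo19}, who proved that just three non-trivial subvarieties of $\class{PK4}$ validate all their admissible quasi-equations. He asked for an explicit base for the admissible quasi-equations of $\class{PK4}$, as a counterpart of the bases in \cite{Je05}.

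We show that there is no such base. Admissibility in $\class{PK4}$ is $\Pi^0_1$-complete, so no recursively enumerable set of quasi-equations is a base for it. The same holds for $\class{PS4}$, for $\class{PMA}$, and for the positive fragments of $\mathbf{D4}$ and $\mathbf{GL}$ (Corollary \ref{Cor:NoBase}). More generally, admissibility is undecidable in \emph{every} variety of positive modal algebras that contains the positive GL-algebras, and in every variety given by an extensible class of transitive frames that contains a two-element cluster below a reflexive point (Theorem \ref{Thm:Main}). The condition on clusters cannot be dropped: admissibility in the positive fragment of the Grzegorczyk logic is decidable (Theorem \ref{Thm:Grz}). Thus, for positive S4-algebras with clusters of size at most $n$, admissibility is decidable exactly when $n=1$ (Corollary \ref{Cor:Threshold}).

Undecidability of admissibility is known for a specially constructed decidable logic \cite{Ch92} and for $\mathbf K$ with the universal modality \cite{WoZa08}. Recently Pawlowski \cite{Pa26} proved that unification, and hence admissibility, is undecidable in $\mathbf K$. For the single variety $\class{PMA}$, undecidability of admissibility can also be derived from his theorem. No argument of that kind applies to $\class{PK4}$ or $\class{PS4}$, where unifiability is decidable (Remark \ref{Rem:Unification}).

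Our proof turns the monotonicity of positive terms into a means of expression. The failure of one fixed inequality under a substitution provides formulas, called \emph{markers}, whose truth sets can be prescribed and varied monotonically (Section \ref{Sec:Markers}). We group the markers into registers that store numbers. A register can also be erased, and a positive term that is true while a register is erased stays true whatever number is then written in it. This lets us express that a tile depends only on two registers, much as with a Henkin quantifier, and so encode a tiling problem (Section \ref{Sec:Undecidability}). Numbers are represented on the Rieger--Nishimura ladder (Section \ref{Sec:Tilings}).

\section{Preliminaries}

For Kripke semantics and the logics $\mathbf K$, $\mathbf{K4}$, $\mathbf{D4}$, $\mathbf{S4}$, $\mathbf{GL}$ and $\mathbf{Grz}$ we refer to \cite{ChZa97}. A \emph{term} is a term in the signature $\langle\land,\lor,\Box,\Diamond,0,1\rangle$, while a \emph{formula} is a formula of classical modal logic. Substitutions send variables to terms, but we apply them to formulas as well. A formula is \emph{positive} if it is equivalent in $\mathbf K$ to a term, and \emph{negative} if its negation is positive. Both classes are closed under $\land,\lor,\Box,\Diamond$, and we identify a positive formula with an equivalent term. We write
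\[
\Box^+\varphi\coloneqq\varphi\land\Box\varphi,\qquad
\Diamond^+\varphi\coloneqq\varphi\lor\Diamond\varphi,\qquad
\Box^{\leq n}\varphi\coloneqq\varphi\land\Box\varphi\land\dots\land\Box^n\varphi .
\]

In a frame $F=\langle W,R\rangle$ we say that $x$ \emph{sees} $y$ when $xRy$. An \emph{upset} is a set closed under successors, a \emph{downset} is a set closed under predecessors, and a \emph{dead end} is a point without successors. A \emph{strict order} is an irreflexive transitive frame. For points $x,y$ of two possibly different models, we write $x\preceq y$ if every term true at $x$ is true at $y$.

Let $\Cm F$ be the positive modal algebra of all subsets of $F$. For a class of frames $\class C$, let $\VVV(\class C)$ be the variety generated by $\{\Cm F:F\in\class C\}$. An equation $\varphi\approx\psi$ holds in $\VVV(\class C)$ if and only if $\varphi\leftrightarrow\psi$ is valid in $\class C$. The varieties $\class{PMA}$, $\class{PK4}$ and $\class{PS4}$ consist of the subreducts of modal, K4- and S4-algebras \cite[Section 3]{Mo19}. By the finite model property, they are of the form $\VVV(\class C)$, where $\class C$ is the class of finite frames, of finite transitive frames, and of finite preorders, respectively.

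We define $\class{PD4}$, $\class{PGL}$ and $\class{PGrz}$ in the same way from the finite serial transitive frames, the finite strict orders, and the finite posets. Their equations are the positive equations of $\mathbf{D4}$, $\mathbf{GL}$ and $\mathbf{Grz}$ (see \cite{Ta26} for a proof system in the case of $\mathbf{GL}$). All six varieties have decidable equational theories.

A \emph{constraint} is a Boolean combination of positive formulas. Passing to conjunctive normal form turns it into finitely many implications $\alpha\to\beta$ between terms, and hence into finitely many equations $\alpha\land\beta\approx\alpha$. We therefore use constraints as premises of quasi-equations. If $\gamma$ is a constraint and $\sigma\gamma$ is valid in $\class C$, then $\sigma$ unifies $\gamma$ in every subvariety of $\VVV(\class C)$. Conversely, if $\sigma$ unifies $\gamma$ in $\class K$ and $\Cm F\in\class K$, then $\sigma\gamma$ is valid in $F$.

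\begin{Definition}
A class of finite transitive frames is \emph{extensible} if it is closed under isomorphisms, generated subframes, finite disjoint unions, and the addition of a new point that sees exactly itself and a given non-empty upset, and is seen by no old point.
\end{Definition}

This is a version of the extension property familiar from \cite{Ry97,Je05}. We denote by $F_{\mathrm{cl}}$ the three-element preorder in which a two-element cluster lies below a single point. The classes defining $\class{PK4}$, $\class{PD4}$ and $\class{PS4}$ are extensible and contain $F_{\mathrm{cl}}$.

\section{Tilings and counters}\label{Sec:Tilings}

A \emph{tiling system} consists of a finite set $T$, relations $H_1,H_2\subseteq T^2$, and an element $t_0\in T$. A \emph{tiling} of $\omega^2$, or of a square $\{0,\dots,L\}^2$, is a map $f$ from this set to $T$ such that $f(0,0)=t_0$ and, whenever the values are defined,
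\[
\langle f(i,j),f(i+1,j)\rangle\in H_1\quad\text{and}\quad\langle f(i,j),f(i,j+1)\rangle\in H_2 .
\]
Its $j$-th \emph{row} is the map $i\mapsto f(i,j)$. We need the usual encoding of computations in the following form.

\begin{Lemma}\label{Lem:Tiling}
From a Turing machine $\TM$ one can compute a tiling system such that:
\begin{enumerate}[\normalfont(i)]
\item If $\TM$ halts on the blank tape, there are a tiling $f$ of $\omega^2$ and $N\geq1$ with $f(i,j)=f(\min(i,N),\min(j,N))$ for all $i,j$.
\item Otherwise, no tiling of $\omega^2$ has two equal rows.
\end{enumerate}
\end{Lemma}

\begin{proof}
We may assume that $\TM$ works on a one-way infinite tape and counts its steps, so that a non-halting computation never repeats a configuration. A halting configuration is regarded as its own successor. Write configurations as infinite words following an end symbol $\rhd$, with the state recorded in the scanned letter. The next value of each letter is then a function $g$ of that letter and its two neighbours.

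Tiles are tuples $\langle u,v,w,\varepsilon\rangle$ of three symbols and a bit. Such a tile is $H_1$-related to $\langle u',v',w',\varepsilon'\rangle$ if $u'=v$, $v'=w$, $\varepsilon'=\varepsilon$, and $w'$ is blank in case $\varepsilon=1$. It is $H_2$-related to it if $v'=g(u,v,w)$, $\varepsilon'=0$, and $u'={\rhd}$ in case $u={\rhd}$. Let $t_0$ consist of $\rhd$, the first two letters of the initial configuration, and the bit $1$. By induction on rows, $\omega^2$ has exactly one tiling, and its $j$-th row lists the consecutive triples of the $j$-th configuration. Both claims follow.
\end{proof}

Numbers will be represented by triples of formulas or, in a given frame, by triples of sets. For $\bar\alpha=\langle\alpha_1,\alpha_2,\alpha_3\rangle$ we define the \emph{decrement}
\[
\delta(\bar\alpha)\coloneqq\langle\alpha_2,\ \alpha_3,\ \Diamond^+(\alpha_1\land\alpha_2\land\lnot\alpha_3)\rangle .
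\]
Fix $N\geq1$ and a point $v$ of a model. The \emph{value} $\nu(\bar\alpha)$ at $v$ is the least $n<N$ such that the third component of $\delta^n(\bar\alpha)$ is false at $v$, and it is $N$ if there is no such $n$. For each $n\leq N$ there is a formula $E_n(\bar\alpha)$, of modal depth at most $N$ in $\bar\alpha$, that is true exactly where $\nu(\bar\alpha)=n$. Note that $\nu(\bar\alpha)=0$ if and only if $\alpha_3$ is false at $v$.

\begin{Lemma}\label{Lem:Value}
Suppose that $\bar\beta$ and $\delta(\bar\alpha)$ agree componentwise at all points reachable from $v$ in at most $N$ steps, and that $\alpha_3$ is true at $v$. Then $\nu(\bar\alpha)=\min(\nu(\bar\beta)+1,N)$ at $v$.
\end{Lemma}

\begin{proof}
The components of $\delta^n(\bar\beta)$ have depth at most $n$ in $\bar\beta$. So $\delta^n(\bar\beta)$ and $\delta^{n+1}(\bar\alpha)$ agree at $v$ for all $n<N$.
\end{proof}

For $L\in\omega$, let $G_L$ be the strict order with points $\rho$ and $\ell^d_h$, where $d\in\{1,2\}$ and $0\leq h\leq L+1$, defined as follows. The point $\rho$ sees all the others, and $\ell^d_h$ sees precisely the points $\ell^d_{h'}$ with $h'\geq h+2$. For fixed $d$, the points $\ell^d_h$ form the $d$-th \emph{ladder}. Consider the downsets
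\[
A^d_{-1}\coloneqq\emptyset\quad\text{and}\quad A^d_h\coloneqq\Diamond^+\{\ell^d_h\}=\{\rho,\ell^d_h\}\cup\{\ell^d_{h'}:h'\leq h-2\},
\]
and for $0\leq n\leq L$ put $s^d_n\coloneqq\langle A^d_{n+1},A^d_n,A^d_{n-1}\rangle$.

\begin{Lemma}\label{Lem:Ladder}
Both in $G_L$ and in its reflexive closure, $\delta(s^d_{n+1})=s^d_n$ for every $n<L$. The third component of $s^d_n$ contains $\rho$ if and only if $n>0$.
\end{Lemma}

\begin{proof}
We have $A^d_{n+2}\cap A^d_{n+1}=\{\rho\}\cup\{\ell^d_h:h\leq n-1\}$. Removing $A^d_n$ leaves $\{\ell^d_{n-1}\}$ if $n>0$, and $\emptyset$ if $n=0$. Applying $\Diamond^+$ gives $A^d_{n-1}$. The second claim is clear.
\end{proof}

\section{Markers}\label{Sec:Markers}

Fix a finite set $I$, partitioned into non-empty sets $I^+$ and $I^-$. A \emph{system of markers} is a family of formulas $(m_k)_{k\in I}$, where $m_k$ is positive for $k\in I^+$ and negative for $k\in I^-$. Our aim is to control the truth sets of the formulas $\sigma m_k$ for a substitution $\sigma$ about which we know very little.

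Let $B$ be a finite transitive model with non-empty upsets $B_0$ and $B_k\supseteq B_0$, for $k\in I$. Let $G$ be a finite transitive frame disjoint from $B$, and let $D=(D_k)_{k\in I}$ be a family of downsets of $G$. We define a model $G[D]$ on $G\cup B$ as follows. It contains $B$ as a generated submodel, the points of $G$ are related as in $G$, all variables are false on $G$, and the points of $B$ seen by $g\in G$ are those in
\[
B_0\cup\bigcup\{B_k:g\in D_k\}.
\]
Since the $D_k$ are downsets and $B_0$ and the $B_k$ are upsets, $G[D]$ is transitive.

\begin{Definition}
The model $B$, with its distinguished upsets, is a \emph{panel} for a substitution $\sigma$ and a system of markers $(m_k)_{k\in I}$ if:
\begin{enumerate}[(P1)]
\item For every $k\in I$ and $x\in B_k$ there is $y\in B_0$ such that $y\preceq x$ if $k\in I^+$, and $x\preceq y$ if $k\in I^-$.
\item For all $G$, $D$ and $k$, the truth set of $\sigma m_k$ in $G[D]$ is $D_k$.
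\end{enumerate}
\end{Definition}

\begin{Lemma}\label{Lem:Monotone}
Assume {\normalfont(P1)}. Suppose that $D_k\subseteq D'_k$ for $k\in I^+$, and $D_k\supseteq D'_k$ for $k\in I^-$. Then every term true at $g\in G$ in $G[D]$ is true at $g$ in $G[D']$.
\end{Lemma}

\begin{proof}
We use induction on terms, and only the modal steps need attention. The points of $B$ satisfy the same formulas in both models, and $g$ sees all of $B_0$ in both. A successor that $g$ loses in passing to $G[D']$ lies in some $B_k$ with $k\in I^-$, so it is $\preceq$-below a point of $B_0$. This settles the case of $\Diamond$. A successor that $g$ gains lies in some $B_k$ with $k\in I^+$, so it is $\preceq$-above a point of $B_0$. This settles the case of $\Box$.
\end{proof}

We give two constructions of panels. The first uses dead ends. Take variables $p_k$, for $k\in I$, and let $\chi_1$ be the inequality
\[
\bigwedge_{k\in I}\Diamond(\Box0\land p_k)\ \leq\ \bigvee_{k\neq l}\Diamond(p_k\land p_l).
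\]
The \emph{first system of markers} is
\[
m_k\coloneqq
\begin{cases}
\Diamond(\Box\Box0\land\Diamond1\land\Diamond p_k)&\text{if }k\in I^+,\\
\Diamond(\Box\Box0\land\Diamond1\land\lnot\Diamond p_k)&\text{if }k\in I^-.
\end{cases}
\]

\begin{Lemma}\label{Lem:Panel1}
The inequality $\chi_1$ fails in $\class{PGL}$. If $\sigma\chi_1$ fails in $\class{PMA}$, then $\sigma$ and the first system of markers have a panel whose frame is a strict order.
\end{Lemma}

\begin{proof}
To refute $\chi_1$, put an irreflexive root below $|I|$ dead ends and make $p_k$ true at the $k$-th of them only.

If $\sigma\chi_1$ fails at a point of some model, then for each $k$ there is a dead end $e_k$ at which $\sigma p_k$ is true and all other $\sigma p_l$ are false. Let $e$ be a dead end at which all variables are false. Then $e\preceq e_k$ for all $k$. Since $|I|\geq2$, no $\sigma p_k$ is true at $e$.

For $U\subseteq I$, let $u_U$ be a new point at which all variables are false, and whose successors are $e$ and the $e_k$ with $k\in U$. As $e\preceq e_k$, induction on terms shows that $u_U\preceq u_{U'}$ whenever $U\subseteq U'$. Let $B$ consist of all these points, and put
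\[
B_0\coloneqq\{e,u_{I^-}\}\cup\{e_k:k\in I\},\qquad B_k\coloneqq B_0\cup\{u_{I^-\triangle\{k\}}\},
\]
where $\triangle$ is symmetric difference. Condition (P1) holds by the last observation.

In $G[D]$, the formula $\Box\Box0\land\Diamond1$ is true exactly at the points $u_U$. Moreover, $\Diamond\sigma p_k$ is true at $u_U$ if and only if $k\in U$. Hence $\sigma m_k$ is true exactly at the points that see some $u_U$ with $k\in U\triangle I^-$. These are the points of $D_k$, which proves (P2).
\end{proof}

The second construction uses clusters, and so it also works when there are no dead ends. Take variables $a$, $b$ and $c_k$, for $k\in I$. Let $\chi_2$ be the inequality
\[
\bigwedge_{k\in I}\Diamond\Big(\Diamond a\land\Box\big(c_k\lor((a\lor b)\land\Diamond a\land\Diamond b\land\Diamond\Box^+c_k)\big)\Big)\ \leq\ \bigvee_{p\neq q}\Diamond(p\land q),
\]
where $p,q$ range over these variables. The \emph{second system of markers} is
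\[
m_k\coloneqq
\begin{cases}
\bigwedge_{l\in I}\Diamond c_l\ \land\ \Diamond(a\land\Box\Diamond^+c_k)&\text{if }k\in I^+,\\[2pt]
\bigwedge_{l\in I}\Diamond\lnot\Diamond^+c_l\ \land\ \Diamond\lnot\big(a\lor b\lor c_k\lor\bigvee_{l\neq k}\Diamond^+c_l\big)&\text{if }k\in I^-.
\end{cases}
\]

\begin{Lemma}\label{Lem:Panel2}
Let $\class C$ be an extensible class containing $F_{\mathrm{cl}}$. The inequality $\chi_2$ fails in $\VVV(\class C)$. If $\sigma\chi_2$ fails in $\VVV(\class C)$, then $\sigma$ and the second system of markers have a panel whose frame belongs to $\class C$.
\end{Lemma}

\begin{proof}
To refute $\chi_2$, put a reflexive root below $|I|$ disjoint copies of $F_{\mathrm{cl}}$. In the $k$-th copy, make $a$ true at one point of the cluster, $b$ at the other, and $c_k$ at the top point. Make no other assignment true.

Now suppose that $\sigma\chi_2$ fails at a point $w$ of a model on a frame in $\class C$. For the rest of the proof we write $a,b,c_k$ for $\sigma a,\sigma b,\sigma c_k$, and call these terms \emph{labels}. Every successor of $w$ satisfies at most one label.

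Fix $k$, and let $v$ be a successor of $w$ witnessing the $k$-th conjunct. Some successor of $v$ satisfies $a\lor b$. By finiteness and transitivity we can choose such a successor $x$ that is seen by each of its own successors satisfying $a\lor b$. Since $c_k$ is false at $x$, the formula $\Diamond a\land\Diamond b\land\Diamond\Box^+c_k$ is true there.

Let $C_k$ be the set of successors of $x$ that see $x$, and let $S_k$ be the set of its other successors. Then $C_k$ is a cluster containing $x$, a point with label $a$, and a point with label $b$. Each of its points has label $a$, $b$ or $c_k$. By the choice of $x$, all points of $S_k$ have label $c_k$. Also $S_k\neq\emptyset$, because $x$ sees a point satisfying $\Box^+c_k$, and this point cannot lie in $C_k$. Let $W_k$ be the generated submodel on $C_k\cup S_k$.

Let $W'_k=C'_k\cup S'_k$ be a copy of $W_k$ in which the valuation is changed so that all variables are false on $C'_k$. The points of $S'_k$ satisfy the same formulas as their originals. By induction on terms,
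\[
y'\preceq y\quad\text{for all }y'\in C'_k\text{ and }y\in C_k .
\]
No label is true throughout $C_k$, so no label is true anywhere in $C'_k$.

Let $B$ be the disjoint union of all the models $W_k$ and $W'_k$. Its frame is in $\class C$. Put
\[
B_0\coloneqq\bigcup_{k\in I^+}W'_k\ \cup\bigcup_{k\in I^-}W_k,\qquad B_k\coloneqq B_0\cup W_k\cup W'_k .
\]
Every point of $W'_k$ is $\preceq$-below its original, so (P1) holds.

To check (P2), note that on $W_l\cup W'_l$ the formula $\Diamond^+c_l$ is true everywhere, while every $c_k$ with $k\neq l$ is false everywhere. Moreover, each point of $G$ sees $S_l$ or $S'_l$, for every $l$. This has three consequences in $G[D]$:
\begin{enumerate}[\normalfont1.]
\item Both $\bigwedge_l\Diamond c_l$ and $\bigwedge_l\Diamond\lnot\Diamond^+c_l$ are true exactly on $G$.
\item The formula $a\land\Box\Diamond^+c_k$ is true exactly at the points of $C_k$ with label $a$.
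\item The formula $\lnot(a\lor b\lor c_k\lor\bigvee_{l\neq k}\Diamond^+c_l)$ is true exactly on $C'_k$.
\end{enumerate}
None of these depends on which labels happen to be true on $G$. For $k\in I^+$, a point of $G$ sees $C_k$ if and only if it lies in $D_k$. For $k\in I^-$, it sees $C'_k$ if and only if it lies in $D_k$. Hence $\sigma m_k$ has truth set $D_k$.
\end{proof}

\section{Undecidability}\label{Sec:Undecidability}

Throughout this section $\class K$ is a variety of one of the following two kinds:
\begin{description}
\item[Case 1] $\class{PGL}\subseteq\class K\subseteq\class{PMA}$.
\item[Case 2] $\class K=\VVV(\class C)$ for an extensible class $\class C$ containing $F_{\mathrm{cl}}$.
\end{description}
In Case 1 we use the first system of markers and put $\chi\coloneqq\chi_1$. In Case 2 we use the second system and put $\chi\coloneqq\chi_2$. Fix a Turing machine $\TM$, and let $\langle T,H_1,H_2,t_0\rangle$ be its tiling system from Lemma \ref{Lem:Tiling}. We construct a quasi-equation $\Phi_\TM$ with conclusion $\chi$.

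We use four \emph{registers} $X_1,X_2,Y_1,Y_2$. A register $Z$ is a triple $\langle Z(1),Z(2),Z(3)\rangle$ of auxiliary variables, called \emph{cells}. Each of the twelve cells $z$ receives one index in $I^+$ and one in $I^-$, so that $|I|=24$. We write $z^+$ and $z^-$ for the corresponding positive and negative markers.

Given a formula $\varphi$ in the cells, let $\varphi^\sharp$ be obtained by putting $\varphi$ in negation normal form, and then replacing each literal $z$ by $z^+$ and each literal $\lnot z$ by $\lnot z^-$. The formula $\varphi^\sharp$ is always positive. Suppose that $\varphi$ has depth at most $n$, and that $z^+\leftrightarrow z^-$ holds within $n$ steps of a point for every cell $z$ of $\varphi$. Then $\varphi^\sharp$ is equivalent at that point to the result of substituting $z^+$ for each $z$ in $\varphi$.

The following formulas are called \emph{tests}, where $Z$ is a register and $d\in\{1,2\}$:
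\begin{align*}
\kappa^+_Z&\coloneqq\bigwedge_{i=1}^3\big(Z(i)^-\to Z(i)^+\big),&
\eta_d&\coloneqq\Big(\bigwedge_{i=1}^3\big(Y_d(i)\leftrightarrow X_d(i)\big)\Big)^{\sharp},\\
\kappa^-_Z&\coloneqq\bigwedge_{i=1}^3\big(Z(i)^+\to Z(i)^-\big),&
\zeta_d&\coloneqq\Big(\bigwedge_{i=1}^3\big(Y_d(i)\leftrightarrow\delta(X_d)(i)\big)\Big)^{\sharp}.
\end{align*}
The tests $\kappa^-_Z$ are negative, and the others are positive.

Each test $\psi$ has a \emph{guard} $[\psi]$ of the same polarity, whose purpose is to say that $\psi$ holds throughout a large neighbourhood. In Case 2 we put $[\psi]\coloneqq\Box^+\psi$. In Case 1 the frames need not be transitive, so we take a fresh variable $w_\psi$. We put $[\psi]\coloneqq\lnot w_\psi$ if $\psi$ is one of the $\kappa^-_Z$, and $[\psi]\coloneqq w_\psi$ otherwise. In this case $\Phi_\TM$ has, for every test $\psi$, the premise
\begin{equation}\tag{T0}
\psi\land\Box[\psi]\to[\psi].
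\end{equation}
This premise is the converse of the implication $x\to\Box x$ studied in \cite{Je15}, relativized to $\psi$. In both cases we abbreviate
\begin{gather*}
\Coh(Z)\coloneqq[\kappa^+_Z]\land[\kappa^-_Z],\qquad \Coh(Z,Z')\coloneqq\Coh(Z)\land\Coh(Z'),\\
\Eq_d\coloneqq\Coh(X_1,X_2)\land\Coh(Y_d)\land[\eta_d],\\
\Dec_d\coloneqq\Coh(X_1,X_2)\land\Coh(Y_d)\land[\zeta_d]\land X_d(3)^+ .
\end{gather*}

Finally, take fresh variables $x_t$ and $y_{d,t}$, for $t\in T$ and $d\in\{1,2\}$. The remaining premises of $\Phi_\TM$ are the following, where $d\in\{1,2\}$ and $t,u\in T$:
\begin{align}
\Coh(X_1,X_2)&\to\textstyle\bigvee_{t\in T}x_t,\tag{T1}\\
\Coh(X_1,X_2)\land\lnot X_1(3)^+\land\lnot X_2(3)^+&\to\lnot x_t&&\text{for }t\neq t_0,\tag{T2}\\
\Coh(Y_d,X_{3-d})&\to\textstyle\bigvee_{t\in T}y_{d,t},\tag{T3}\\
\Eq_d&\to\lnot(y_{d,u}\land x_t)&&\text{for }u\neq t,\tag{T4}\\
\Dec_d&\to\lnot(y_{d,u}\land x_t)&&\text{for }\langle u,t\rangle\notin H_d.\tag{T5}
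\end{align}
All the premises are constraints, so $\Phi_\TM$ is a quasi-equation in the positive signature. It can be computed from $\TM$. The intended meaning of $x_t$ is that $t$ is the tile at the position stored in $X_1,X_2$. The variable $y_{d,t}$ means the same with $Y_d$ in place of $X_d$.

\begin{Lemma}\label{Lem:Halts}
If $\TM$ halts, then $\Phi_\TM$ is not admissible in $\class K$.
\end{Lemma}

\begin{proof}
Take $f$ and $N$ as in Lemma \ref{Lem:Tiling}(i). Let $\sigma$ fix the variables of $\chi$, and hence all markers and tests. Put
\begin{align*}
\sigma x_t&\coloneqq\bigvee E_i(X_1)^\sharp\land E_j(X_2)^\sharp,\\
\sigma y_{1,t}&\coloneqq\bigvee E_i(Y_1)^\sharp\land E_j(X_2)^\sharp,\\
\sigma y_{2,t}&\coloneqq\bigvee E_i(X_1)^\sharp\land E_j(Y_2)^\sharp,
\end{align*}
where the joins range over the pairs $i,j\leq N$ with $f(i,j)=t$. These formulas are positive. In Case 1, choose $\sigma w_\psi$ so that $\sigma[\psi]$ is equivalent to $\Box^{\leq N+1}\psi$. This is possible because $\psi$ and $[\psi]$ have the same polarity, and it makes the $\sigma$-instance of (T0) valid in all frames.

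By Lemmas \ref{Lem:Panel1} and \ref{Lem:Panel2}, $\sigma\chi=\chi$ fails in $\class K$. It remains to verify the $\sigma$-instances of (T1)--(T5) at an arbitrary point $v$ of an arbitrary model, which in Case 2 we may take to be transitive. In both cases, $\sigma[\psi]$ implies $\Box^{\leq N+1}\psi$ at $v$.

For a register $Z$, let $\nu(Z)$ be the value at $v$ of the triple $\langle Z(1)^+,Z(2)^+,Z(3)^+\rangle$. If $\sigma\Coh(Z)$ is true at $v$, then $E_n(Z)^\sharp$ is true at $v$ exactly for $n=\nu(Z)$. So under $\sigma\Coh(X_1,X_2)$, the term $\sigma x_t$ is true at $v$ exactly for $t=f(\nu(X_1),\nu(X_2))$. This gives (T1) and (T2). Similarly, under $\sigma\Coh(Y_1,X_2)$, the term $\sigma y_{1,u}$ is true at $v$ exactly for $u=f(\nu(Y_1),\nu(X_2))$. This gives (T3) for $d=1$.

If $\sigma\Eq_1$ is true at $v$, then $\nu(X_1)=\nu(Y_1)$, which gives (T4). If $\sigma\Dec_1$ is true at $v$, then the hypotheses of Lemma \ref{Lem:Value} hold for the triples of positive markers of $X_1$ and $Y_1$. Hence $\nu(X_1)=\min(\nu(Y_1)+1,N)$. By the choice of $N$,
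\[
f(\nu(X_1),\nu(X_2))=f(\nu(Y_1)+1,\nu(X_2)),
\]
and (T5) follows because $f$ is a tiling. The case $d=2$ is symmetric.
\end{proof}

\begin{Lemma}\label{Lem:Converse}
If $\Phi_\TM$ is not admissible in $\class K$, then $\TM$ halts.
\end{Lemma}

\begin{proof}
Let $\sigma$ unify the premises of $\Phi_\TM$ in $\class K$, but not $\chi$. Fix a panel $B$ for $\sigma$, given by Lemma \ref{Lem:Panel1} or Lemma \ref{Lem:Panel2}. For $L\in\omega$, let $G$ be $G_L$ in Case 1, and its reflexive closure in Case 2.

In Case 1, each $G[D]$ is based on a finite strict order. In Case 2, it is based on a frame in $\class C$, since it arises from $B$ by adding the points of $G$ one at a time, from the top down. In both cases, the $\sigma$-instances of the premises are true everywhere in $G[D]$.

We specify $D$ by giving each register a \emph{content} in $\{0,\dots,L\}\cup\{*\}$. Let $Z$ be $X_d$ or $Y_d$.
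\begin{itemize}
\item If $Z$ has numerical content $n$, the downsets assigned to $Z(i)^+$ and $Z(i)^-$ are both the $i$-th component of $s^d_n$.
\item If $Z$ has content $*$, the downset assigned to $Z(i)^+$ is $\emptyset$, and the one assigned to $Z(i)^-$ is $G$.
\end{itemize}
We denote by $M(i,j;i',j')$ the model $G[D]$ in which $X_1,X_2,Y_1,Y_2$ have contents $i,j,i',j'$. By Lemma \ref{Lem:Monotone},
\begin{equation}\label{Eq:Persistence}
\text{a term true at }\rho\text{ stays true when a content }*\text{ is replaced by a number.}
\end{equation}

If $\psi$ is a test and $\sigma\psi$ is true everywhere in one of these models, then so is $\sigma[\psi]$. This is obvious in Case 2. In Case 1 it follows from (T0) by induction along the finite strict order, starting from the dead ends. By (P2), the truth sets of the $\sigma$-instances of the markers are the assigned downsets. No point of $B$ sees a point of $G$, so $\delta$ acts on triples of subsets of $G$ in the same way in $G[D]$ as in $G$. Together with Lemma \ref{Lem:Ladder}, this yields the following facts about truth at $\rho$:
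\begin{enumerate}[\normalfont1.]
\item If $Z$ has numerical content, then $\sigma\Coh(Z)$ is true. If this content is $0$, then $\sigma Z(3)^+$ is false.
\item If $X_1,X_2$ have numerical contents and $Y_d$ has the same content as $X_d$, then $\sigma\Eq_d$ is true.
\item If $X_1,X_2$ have numerical contents, $X_d$ has content $n+1$ and $Y_d$ has content $n$, then $\sigma\Dec_d$ is true.
\end{enumerate}

Fix a linear order on $T$. For $i,j\leq L$, let $f_L(i,j)$ be the least $t$ such that $\sigma x_t$ is true at $\rho$ in $M(i,j;*,*)$. Such a $t$ exists by (T1), and $f_L(0,0)=t_0$ by (T2).

We claim that $f_L$ is a tiling. Let $i<L$ and $j\leq L$. By (T3) there is $u\in T$ such that $\sigma y_{1,u}$ is true at $\rho$ in $M(*,j;i,*)$. By (\ref{Eq:Persistence}), both $\sigma y_{1,u}$ and $\sigma x_{f_L(i,j)}$ are true at $\rho$ in $M(i,j;i,*)$. So $u=f_L(i,j)$ by (T4). Likewise, both $\sigma y_{1,u}$ and $\sigma x_{f_L(i+1,j)}$ are true at $\rho$ in $M(i+1,j;i,*)$. So $\langle u,f_L(i+1,j)\rangle\in H_1$ by (T5). The argument for $H_2$ is symmetric, and the claim follows.

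Next we find two equal rows. Let $\Sigma$ be the set of subterms of the terms $\sigma x_t$, and call the set of members of $\Sigma$ true at a point its \emph{type}. In $M(i,j;*,*)$, the submodel generated by the first ladder depends only on $i$, and the one generated by the second ladder depends only on $j$. Let $\Theta_1(i)$ and $\Theta_2(j)$ be the sets of types that occur in these two submodels.

Every assigned downset that contains $\rho$ also contains a point of a ladder. Hence the successors of $\rho$ other than $\rho$ are exactly the points of the two submodels. By induction on terms, the type of $\rho$, and therefore $f_L(i,j)$, is determined by $\Theta_1(i)\cup\Theta_2(j)$.

There are at most $L_0\coloneqq2^{2^{|\Sigma|}}$ sets of types, and $L_0$ does not depend on $L$. So for every $L\geq L_0$ there are $j<j'\leq L_0$ with $\Theta_2(j)=\Theta_2(j')$, and then rows $j$ and $j'$ of $f_L$ coincide. Some pair $j,j'$ serves for infinitely many $L$. By K\"onig's lemma, $\omega^2$ has a tiling whose rows $j$ and $j'$ coincide. By Lemma \ref{Lem:Tiling}(ii), $\TM$ halts.
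\end{proof}

The two lemmas give our main result.

\begin{Theorem}\label{Thm:Main}
Let $\class K$ be a variety such that either
\begin{enumerate}[\normalfont(i)]
\item $\class{PGL}\subseteq\class K\subseteq\class{PMA}$, or
\item $\class K=\VVV(\class C)$ for an extensible class $\class C$ containing $F_{\mathrm{cl}}$.
\end{enumerate}
Then the set of quasi-equations admissible in $\class K$ is $\Pi^0_1$-hard. In particular, it is not recursively enumerable.
\end{Theorem}

\begin{proof}
By Lemmas \ref{Lem:Halts} and \ref{Lem:Converse}, $\Phi_\TM$ is admissible in $\class K$ if and only if $\TM$ does not halt on the blank tape.
\end{proof}

\begin{Corollary}\label{Cor:NoBase}
In each of $\class{PMA}$, $\class{PK4}$, $\class{PD4}$, $\class{PS4}$ and $\class{PGL}$, admissibility is $\Pi^0_1$-complete, and the admissible quasi-equations have no recursively enumerable base.
\end{Corollary}

\begin{proof}
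Theorem \ref{Thm:Main} applies to all five varieties. Their equational theories are decidable, so a witness to non-admissibility can be found by searching through substitutions. This gives the upper bound. If there were a recursively enumerable base, the admissible quasi-equations would be the quasi-equational consequences of a recursively enumerable first-order theory. They would then form a recursively enumerable set, contrary to the theorem.
\end{proof}

\begin{Remark}\label{Rem:Unification}
The undecidability does not come from unification. The premises of $\Phi_\TM$ always have a unifier: send the variables of $\chi$ to $0$, send $x_t$ and $y_{d,t}$ to $1$ if $t=t_0$ and to $0$ otherwise, and in Case 1 make all guards equal to $1$.

Moreover, every variable-free formula is positive, and a unifiable set of equations has a variable-free unifier. Hence positive equations are unifiable in $\class{PK4}$, $\class{PS4}$ or $\class{PGL}$ exactly when they are unifiable in the full signature. This is decidable by Theorem \ref{Thm:Classical}.

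The same observation reduces unification in $\mathbf K$ to unification in $\class{PMA}$, once each literal $\lnot p$ is replaced by a new variable $p'$ subject to $p\land p'\approx0$ and $p\lor p'\approx1$. This is how undecidability for $\class{PMA}$ follows from \cite{Pa26}.
\end{Remark}

\section{Positive Grzegorczyk algebras}

Finite posets form an extensible class, but they have neither dead ends nor proper clusters. We now show that admissibility in $\class{PGrz}$ is decidable. All models in this section are based on finite posets, and $\up q$ is the upset generated by a point $q$.

A formula $\varphi(\bar p)$ is \emph{monotone} if its truth at a point is preserved when the valuation is enlarged. Equivalently, $\mathbf{Grz}$ proves
\begin{equation}\label{Eq:Mono}
\varphi(\bar p)\to\Big(\Box\bigwedge_i(p_i\to q_i)\to\varphi(\bar q)\Big).
\end{equation}
In particular, monotonicity is decidable. We will use the Lyndon interpolation property of $\mathbf{Grz}$ \cite{Ma14,Ku20}: a provable implication has an interpolant in which a variable occurs positively (negatively) only if it does so in both the antecedent and the consequent. The next lemma is an instance of a result of Dvorkin \cite{Dv26}.

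\begin{Lemma}\label{Lem:Lyndon}
Every monotone formula is equivalent in $\mathbf{Grz}$ to a term.
\end{Lemma}

\begin{proof}
The variables $\bar p$ occur only positively in the consequent of (\ref{Eq:Mono}), and $\bar q$ do not occur in its antecedent. So a Lyndon interpolant $\theta(\bar p)$ is positive. Substituting $\bar p$ for $\bar q$ shows that $\theta$ is equivalent to $\varphi$.
\end{proof}

For a point $q$ of a poset $Q$, let $Q_{>q}$ be the set of points strictly above $q$.

\begin{Definition}
A \emph{skeleton} is a finite poset $Q$ with at least two maximal points such that the sets $Q_{>q}$, for non-maximal $q$, are pairwise distinct and have no least element. A non-empty upset of $Q$ is \emph{saturated} if it is not of the form $Q_{>q}$.
\end{Definition}

Note that every upset $\up q$ is saturated. Let $Q$ be a skeleton and $J$ its set of maximal points, and consider a model for variables $p_j$, $j\in J$. A maximal point of the model has \emph{colour} $\bot$ if it satisfies none of these variables, colour $j$ if it satisfies only $p_j$, and colour $\top$ otherwise. The \emph{kind} of a point $x$ depends on the colours of the maximal points that it sees. It is
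\begin{itemize}
\item \emph{clean} if $x$ sees neither $\bot$ nor $\top$;
\item \emph{low} if $x$ sees $\bot$ but not $\top$;
\item \emph{high} if $x$ sees $\top$ but not $\bot$;
\item \emph{mixed} if $x$ sees both.
\end{itemize}

To each clean point $x$ we assign a saturated upset $U(x)$ of $Q$, working from the top down. If $x$ is maximal of colour $j$, then $U(x)\coloneqq\{j\}$. Otherwise let $V\coloneqq\bigcup_{y>x}U(y)$. We put $U(x)\coloneqq\up q$ if $V=Q_{>q}$, and $U(x)\coloneqq V$ if $V$ is saturated. For a point $x$ that is not clean, let $U(x)$ be the union of the sets $U(y)$ over all clean $y\geq x$. By induction, for every point $x$,
\begin{equation}\label{Eq:Visible}
q\in U(x)\iff U(y)=\up q\text{ for some clean }y\geq x .
\end{equation}

\begin{Lemma}\label{Lem:Definable}
From a skeleton $Q$ one can compute formulas $\theta_\bot$, $\theta_\top$ and $\theta_q$, for $q\in Q$, that are true at a point $x$ if and only if, respectively, $x$ sees colour $\bot$, $x$ sees colour $\top$, and $q\in U(x)$.
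\end{Lemma}

\begin{proof}
For a colour $c\in J\cup\{\bot,\top\}$, let $\theta_c\coloneqq\Diamond\Box\beta_c$, where $\beta_c$ is the Boolean formula describing $c$. For non-maximal $q$ we use induction on $|Q_{>q}|$. Let $A_q\coloneqq\{q'\notin\up q:Q_{>q'}\subseteq Q_{>q}\}$, and put
\[
\theta_q\coloneqq\Diamond\Big(\lnot\theta_\bot\land\lnot\theta_\top\land\bigwedge_{q'>q}\theta_{q'}\land\bigwedge_{q'\in A_q}\lnot\theta_{q'}\Big).
\]
Since $Q$ is a skeleton, $Q_{>q'}\subsetneq Q_{>q}$ for every $q'$ that occurs here. If $q\in U(x)$, then $\theta_q$ is true at $x$ by (\ref{Eq:Visible}).

Conversely, let $y\geq x$ be clean, with $U(y)$ containing $Q_{>q}$ and disjoint from $A_q$. As $U(y)$ is saturated, $U(y)\smallsetminus Q_{>q}$ has a maximal element $q'$. Then $Q_{>q'}\subseteq Q_{>q}$ and $q'\notin A_q$, which forces $q'=q$. Hence $q\in U(y)\subseteq U(x)$.
\end{proof}

The next lemma bounds the substitutions that have to be considered. Its first step combines selective filtration with a closure under predecessors of the kind used in \cite{Ry97}.

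\begin{Lemma}\label{Lem:Bound}
There is a computable function $h$ with the following property. Suppose that a quasi-equation $\Phi$ with $n$ subterms is not admissible in $\class{PGrz}$. Then there are a skeleton $Q$ with $|Q|\leq h(n)$ and a map $\tau$ from the variables of $\Phi$ to monotone Boolean combinations of $\theta_\bot$, $\theta_\top$ and the $\theta_q$, such that $\mathbf{Grz}$ proves the $\tau$-instances of the premises of $\Phi$ but not that of its conclusion.
\end{Lemma}

\begin{proof}
Let $\sigma$ unify the premises of $\Phi$ but not its conclusion, and let $\Sigma$ be the set of subterms of $\Phi$. For a rooted model $r$, its \emph{type} $t(r)$ is the set of all $\alpha\in\Sigma$ such that $\sigma\alpha$ is true at the root. We compare rooted models by applying $\preceq$ to their roots, so that $r\preceq r'$ implies $t(r)\subseteq t(r')$.

\smallskip
\emph{Step 1: the skeleton.} We construct $Q$ together with rooted models $r(q)$, for $q\in Q$, and we write $t(q)$ for $t(r(q))$. For a saturated upset $U$, let $r(U)\coloneqq r(q)$ if $U=\up q$. If $U$ has no least element, let $r(U)$ consist of a new root, at which all variables are false, below disjoint copies of the $r(q)$ with $q\in U$. We require:
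\begin{enumerate}[\normalfont(a)]
\item If $q\leq q'$, then $r(q')$ is isomorphic to a generated submodel of $r(q)$.
\item For $\Diamond\alpha\in\Sigma$, we have $\Diamond\alpha\in t(q)$ if and only if $\alpha\in t(q')$ for some $q'\geq q$. The same holds for $\Box\alpha\in\Sigma$ with ``all'' in place of ``some''.
\item Some $t(q)$ contains exactly one side of the conclusion of $\Phi$.
\item For every saturated $U$ there is $q\in U$ with $t(r(U))=t(q)$.
\end{enumerate}

Take a rooted model whose root refutes the $\sigma$-instance of the conclusion. We build a tree whose nodes are associated with points of this model, starting with the root. Suppose that a node $q$ is associated with $m$, and let $r(q)$ be the submodel generated by $m$. For each $\Diamond\alpha\in t(q)$ with $\alpha\notin t(q)$, choose a point above $m$ that is maximal among those satisfying $\sigma\alpha$. For each $\Box\alpha\in\Sigma\smallsetminus t(q)$ with $\alpha\in t(q)$, choose a point above $m$ that is maximal among those refuting $\sigma\alpha$. Give $q$ two children for each choice. By maximality, no term is treated twice along a branch. So the tree has height at most $n$ and branching at most $2n$. Two disjoint copies of it form a skeleton satisfying (a)--(c).

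As long as some saturated $U$ violates (d), add a new minimal point $q$ with $Q_{>q}=U$, and put $r(q)\coloneqq r(U)$. Such a $U$ has no least element, so we still have a skeleton, and (a)--(c) are preserved. The type of a new point differs from the types of all points strictly above it. Hence chains never have more than $n+1+2^n$ elements. There are at most $2(2n)^n$ maximal points, and every other point $q$ is determined by $Q_{>q}$. This gives a computable bound $h(n)$ on $|Q|$, so the process stops, and then (d) holds.

From (b) and (d) we obtain, for saturated $U$ and $\Diamond\alpha\in\Sigma$,
\begin{equation}\label{Eq:Saturated}
\Diamond\alpha\in t(r(U))\iff\alpha\in t(q)\text{ for some }q\in U,
\end{equation}
and likewise for $\Box\alpha$ with ``all'' in place of ``some''.

\smallskip
\emph{Step 2: representatives.} Let $\mathbf0$ and $\mathbf1$ be the one-point models in which all variables are false and true, respectively. Every point of every model lies $\preceq$-between them. For a possibly empty upset $U$ of $Q$, we define rooted models as follows:
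\begin{itemize}
\item $r_0(U)$ has a root with all variables false, below $\mathbf0$ and copies of the $r(q)$, $q\in U$;
\item $r_1(U)$ has a root with all variables true, below $\mathbf1$ and copies of the $r(q)$, $q\in U$;
\item $r_*$ has a root with all variables false, below $\mathbf0$ and $\mathbf1$.
\end{itemize}

Suppose that $r$ is $r_0(U)$ or $r_*$, and that every non-root point of $r$ is $\preceq$-below some point of a rooted model $r'$. Then $r\preceq r'$. This follows by induction on terms: no variable is true at the root of $r$, and if $\Box\alpha$ is true there, then $\alpha$ is true at $\mathbf0$ and hence everywhere. Dually, $r'\preceq r_1(U)$ if every non-root point of $r_1(U)$ is $\preceq$-above some point of $r'$. Therefore, for upsets $U\subseteq U'$,
\begin{equation}\label{Eq:Order}
\begin{gathered}
r_0(U)\preceq r_0(U')\preceq r_*\preceq r_1(U')\preceq r_1(U),\\
r_0(U)\preceq r(U')\preceq r_1(U)\quad\text{if }U'\text{ is saturated},
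\end{gathered}
\end{equation}
where the second line uses (a).

Let $x$ be a point of a model for the variables $p_j$. Let $r_x$ be $r(U(x))$, $r_0(U(x))$, $r_1(U(x))$ or $r_*$, according as $x$ is clean, low, high or mixed. Put $\lambda(x)\coloneqq t(r_x)$. By Lemma \ref{Lem:Definable}, for each variable $z$ of $\Phi$ there is a Boolean combination $\tau z$ of $\theta_\bot$, $\theta_\top$ and the $\theta_q$ that is true at $x$ if and only if $z\in\lambda(x)$.

\smallskip
\emph{Step 3: the truth lemma.} We claim that $\tau\alpha$ is true at $x$ if and only if $\alpha\in\lambda(x)$, for every $\alpha\in\Sigma$. By induction on $\alpha$, it suffices to show that $\Diamond\alpha\in\lambda(x)$ if and only if $\alpha\in\lambda(y)$ for some $y\geq x$, and the analogue for $\Box$. By (\ref{Eq:Visible}) and (d),
\begin{equation}\label{Eq:CleanTypes}
\{\lambda(y):y\geq x\text{ and }y\text{ is clean}\}=\{t(q):q\in U(x)\}.
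\end{equation}
For clean $x$, the claim follows from this and (\ref{Eq:Saturated}).

Let $x$ be low. It sees a maximal point $y$ of colour $\bot$, and $\lambda(y)=t(r_0(\emptyset))=t(\mathbf0)$ is the least of all types. Since $\Box\alpha\in\lambda(x)$ if and only if $\alpha\in t(\mathbf0)$, the claim for $\Box$ follows. By (b), we have $\Diamond\alpha\in\lambda(x)$ if and only if $\alpha\in\lambda(x)$ or $\alpha\in t(q)$ for some $q\in U(x)$. Every $y\geq x$ is clean or low, and in the latter case $\lambda(y)\subseteq\lambda(x)$ by (\ref{Eq:Order}). So the claim for $\Diamond$ follows from (\ref{Eq:CleanTypes}). The case of high $x$ is dual.

If $x$ is mixed, it sees points at which $\lambda$ takes the least value $t(\mathbf0)$ and the greatest value $t(\mathbf1)$. The claim follows because $\Box\alpha\in t(r_*)$ if and only if $\alpha\in t(\mathbf0)$, and $\Diamond\alpha\in t(r_*)$ if and only if $\alpha\in t(\mathbf1)$.

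Every type contains both sides or neither side of each premise. So the $\tau$-instances of the premises are theorems of $\mathbf{Grz}$. Now consider the model on $Q$ in which $p_j$ is true only at $j$. All its points are clean, and $U(q)=\up q$, so $\lambda(q)=t(q)$. By (c), this model refutes the $\tau$-instance of the conclusion.

\smallskip
\emph{Step 4: monotonicity.} Enlarge the valuation of the $p_j$, and mark the new data with primes. A colour $\top$ cannot change, and a colour $j\in J$ can change only to $\top$. We show that $r_x\preceq r'_x$ for every point $x$, which implies that each $\tau z$ is monotone.

Suppose first that $x$ sees no $\top$ after the change. Then it saw none before, and every previously clean $y\geq x$ remains clean with the same $U(y)$. So $U(x)\subseteq U'(x)$. If $x$ was clean, then $r_x=r'_x$. Otherwise $r_x=r_0(U(x))$, and (\ref{Eq:Order}) applies.

Dually, suppose that $x$ saw no $\bot$ before the change. Then $U'(x)\subseteq U(x)$, and either $r_x=r'_x$ or $r'_x=r_1(U'(x))$. Again (\ref{Eq:Order}) applies.

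In the remaining case, $x$ was low or mixed and becomes mixed or high. Then $r_x\preceq r_*\preceq r'_x$.
\end{proof}

\begin{Theorem}\label{Thm:Grz}
Admissibility in $\class{PGrz}$ is decidable.
\end{Theorem}

\begin{proof}
Given $\Phi$, there are only finitely many candidates for the pair $Q,\tau$ of Lemma \ref{Lem:Bound}, up to isomorphism and Boolean equivalence. They can be listed effectively, and each can be tested because $\mathbf{Grz}$ is decidable. If no candidate passes, then $\Phi$ is admissible by Lemma \ref{Lem:Bound}. If one passes, Lemma \ref{Lem:Lyndon} turns $\tau$ into a substitution by terms that unifies the premises but not the conclusion.
\end{proof}

For $1\leq n\leq\omega$, let $\class{PS4}_n$ be $\VVV(\class C)$, where $\class C$ is the class of finite preorders whose clusters have at most $n$ elements. Thus $\class{PS4}_1=\class{PGrz}$ and $\class{PS4}_\omega=\class{PS4}$. These classes are extensible, and they contain $F_{\mathrm{cl}}$ as soon as $n\geq2$. Theorems \ref{Thm:Main} and \ref{Thm:Grz} therefore yield:

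\begin{Corollary}\label{Cor:Threshold}
Admissibility in $\class{PS4}_n$ is decidable if and only if $n=1$.
\end{Corollary}

The admissible quasi-equations of $\class{PGrz}$ form a recursive base for themselves, but this is hardly an explicit one, and the bound $h$ obtained above is not elementary.

\begin{problem}
Find a transparent base for the admissible quasi-equations of $\class{PGrz}$, and determine the complexity of admissibility in this variety.
\end{problem}

\end{document}
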